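\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\proj}{\operatorname{proj}\nolimits}
\newcommand{\dv}{\operatorname{\underline{dim}}\nolimits}
\newcommand{\st}{\operatorname{st}\nolimits}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bN}{\overline{\mathcal{N}}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defin}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\title{Homotopy types of $\tau$-tilting complexes}
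\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\tau$-rigid pairs over a finite dimensional algebra form a simplicial
complex, the $\tau$-tilting complex. It is known to be a sphere when it is
finite, and to be homotopy equivalent to a sphere for several families of
tame algebras.

We show that every non-empty finite simplicial complex is homotopy equivalent
to the $\tau$-tilting complex of a finite dimensional algebra. In particular,
every finitely presented group is the fundamental group of such a complex, and
no algorithm decides whether the $\tau$-tilting complex of a given algebra is
contractible. The algebras we use are square-zero extensions of path algebras,
and we compute their homotopy types from the imaginary cone of an associated
quiver.
\end{abstract}

\maketitle

\section*{Introduction}

The simplicial complex of tilting modules over a finite dimensional algebra was
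studied by Riedtmann--Schofield \cite{rs} and Unger \cite{unger}. In the
$\tau$-tilting theory of Adachi--Iyama--Reiten \cite{air} it is enlarged to a
complex $\Delta(A)$ in which every face of codimension one lies in exactly two
maximal faces. The maximal faces are the support $\tau$-tilting modules, and
passing between adjacent ones is mutation. For a path algebra, $\Delta(A)$ is
the cluster complex of the corresponding acyclic cluster algebra.

Demonet--Iyama--Jasso \cite{dij} proved that $\Delta(A)$ is a sphere whenever it
is finite. Infinite complexes have mainly been understood through surfaces.
Fomin--Shapiro--Thurston \cite{fst} showed that the cluster complex of a marked
surface is contractible or homotopy equivalent to a sphere. Recently He--Le
\cite{hl} obtained spheres, up to homotopy, for Brauer graph algebras and for a
class of algebras defined by partial tagged triangulations. For the latter, the
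dimension of the sphere is determined by the rank of the Cartan matrix.

It is natural to ask how far this pattern extends, and more generally which
homotopy types occur for arbitrary algebras. In this paper we show that all
finite homotopy types occur, apart from the empty one. Thus $\Delta(A)$ need not
be homotopy equivalent to a sphere, a wedge of spheres or a suspension, and its
homotopy type cannot be recognised by an algorithm.

The construction has two steps. We first encode a flag complex $K$ in an acyclic
quiver $Q$, by putting two arrows between each pair of non-adjacent vertices.
This is the familiar way of making $K$ the nerve of a right-angled Coxeter
group, see \cite{davis}. The simple $kQ$-modules then span a copy of $K$ in
$\Delta(kQ)$, but the shifted projectives fill in its topology. In the second
step we extend $kQ$ by a bimodule which leaves the compatibility of modules
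unchanged, and which obstructs the compatibility of modules with shifted
projectives. This creates new $\tau$-rigid objects, and the main point is to
show that they do not change the homotopy type.

For this we use the open neighbourhoods of presilting cones introduced by Asai
\cite{asai1}. A covering by convex sets is also used to compute homotopy types
in \cite{hl}. We combine the neighbourhoods with the convexity and the Weyl
group invariance of the imaginary cone.

We do not determine which infinite homotopy types occur. We also make no claim
about the cluster complexes of general cluster algebras.

\section{Background and main results} \label{s:main}

Let $k$ be an algebraically closed field and $D=\Hom_k(\ ,k)$. Algebras are
finite dimensional over $k$, and modules are finite dimensional right modules.
A complex $U=(U^{-1}\to U^0)$ of projective $A$-modules is called
\emph{presilting} if $\Hom(U,U[1])=0$ in the homotopy category $K^b(\proj A)$.
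All presilting complexes in this paper have two terms. They correspond to the
$\tau$-rigid pairs over $A$ by \cite[\S 3]{air}.

The \emph{$\tau$-tilting complex} $\Delta(A)$ has as vertices the isomorphism
classes of indecomposable presilting complexes. A finite set of vertices is a
simplex if its direct sum is presilting. We write $|L|$ for the geometric
realization of a simplicial complex $L$, with the weak topology.

The following two results describe the known cases closest to ours. We will not
use them in the proofs.

\begin{thm}\cite[Theorem 5.4]{dij}
If $A$ has $n$ simple modules and $\Delta(A)$ is finite, then $|\Delta(A)|$ is
homeomorphic to $S^{n-1}$.
\end{thm}

\begin{thm}\cite[Theorem B]{hl}
Let $A$ be the surface rigid algebra of a non-empty partial tagged triangulation
in which both ends of every arc are punctures. Then $|\Delta(A)|$ is homotopy
equivalent to $S^{r-1}$, where $r$ is the rank of the Cartan matrix of $A$.
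\end{thm}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices
is a simplex. Our main result is as follows.

\begin{thm} \label{t:main}
Let $K$ be a non-empty finite simplicial complex.
\begin{itemize}
\item[(a)] There is an algebra $A$ such that $|\Delta(A)|$ is homotopy equivalent
to $|K|$.
\item[(b)] If $K$ is flag and has $n\geq 2$ vertices, then $A$ can be chosen with
$n$ simple modules, and such that $K$ is a full subcomplex and a deformation
retract of $\Delta(A)$.
\end{itemize}
\end{thm}

\begin{cor} \label{c:main}
\begin{itemize}
\item[(a)] Every finitely presented group is the fundamental group of a connected
$\tau$-tilting complex.
\item[(b)] There is no algorithm which, given an algebra $A$ by structure
constants in the prime field of $k$, decides whether $|\Delta(A)|$ is simply
connected. The same holds for contractibility.
\end{itemize}
\end{cor}

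Both statements are proved in Section~\ref{s:multiple}. We deduce them from a
formula for the homotopy type of $\Delta(A)$ for the following algebras.

Let $Q$ be an acyclic quiver with vertices $1,\ldots,n$, and let $B=kQ$. We
identify $B$-modules with representations of $Q$, writing $M(i)=Me_i$. Let
$P_j=e_jB$ and $S_j$ be the indecomposable projective and the simple module at
$j$. Thus $P_j(j')$ has as a basis the paths from $j$ to $j'$. Let $R$ be a
second finite quiver on the same vertices, which may have loops and oriented
cycles.

\begin{defin}
Consider the $B$-bimodule
$$\Xi=\bigoplus_{(\rho\colon j\to i)\in R} Be_i\otimes_k D(Be_j).$$
The algebra $A(Q,R)$ is $B\oplus\Xi$, with multiplication
$(b,\xi)(b',\xi')=(bb',b\xi'+\xi b')$.
\end{defin}

Since $\Xi$ is an ideal of square zero, $A(Q,R)$ has $n$ simple modules.

Let $\hQ$ be the quiver formed by two disjoint copies $Q^-$ and $Q^+$ of $Q$,
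together with an arrow $j^-\to i^+$ for each arrow $j\to i$ of $R$. It is
acyclic. A representation of $\hQ$ is a triple $X=(N,M,\xi)$, where $N$ and $M$
are $B$-modules, placed on $Q^-$ and $Q^+$ respectively, and $\xi$ is a family
of linear maps $\xi_\rho\colon N(j)\to M(i)$ indexed by the arrows
$\rho\colon j\to i$ of $R$.

Let $V=\RR^{2n}$ be the real span of the dimension vectors for $\hQ$. We write
$d\geq 0$ if all coordinates of $d\in V$ are non-negative. Let $W$ be the Weyl
group of $\hQ$, acting on $V$. We call
$$Z=\{d\in V \mid w(d)\geq 0 \text{ for all } w\in W\}$$
the \emph{imaginary cone} (compare \cite[\S 5.8]{kacbook}).

The vectors $s_i=\dv(0,S_i,0)$ and $p_j=\dv(P_j,0,0)$ form a basis of $V$. For
\emph{disjoint} subsets $I,J\subseteq\{1,\ldots,n\}$ we put
$$C_{I,J}=\sum_{i\in I}\RR_{\geq 0}\,s_i+\sum_{j\in J}\RR_{\geq 0}\,p_j,$$
and we let $C$ be the union of these cones.

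\begin{defin}
The complex $\Gamma(Q,R)$ has as simplices the sets
$\{s_i\mid i\in I\}\cup\{p_j\mid j\in J\}$, where $I$ and $J$ are disjoint and
$C_{I,J}\cap Z=\{0\}$.
\end{defin}

\begin{thm} \label{t:formula}
For any $Q$ and $R$ as above, $|\Delta(A(Q,R))|$ is homotopy equivalent to the
finite complex $|\Gamma(Q,R)|$.
\end{thm}

The proof occupies Sections~\ref{s:presilting}--\ref{s:homotopy}, where we fix
$Q$ and $R$ and write $A=A(Q,R)$.

\section{Presilting complexes and quiver representations} \label{s:presilting}

In this section we identify $\Delta(A)$ with a complex of rigid representations
of $\hQ$.

A representation $X$ of an acyclic quiver is \emph{rigid} if $\Ext^1(X,X)=0$,
and \emph{exceptional} if it is also indecomposable. We use the standard facts
that a rigid representation is determined by its dimension vector, and that it
has at most as many non-isomorphic indecomposable summands as the quiver has
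vertices. We also use that a presilting complex is determined by its class in
$K_0(\proj A)$, see \cite[Theorem 5.5]{air}.

Let $X=(N,M,\xi)$ and $X'=(N',M',\xi')$ be representations of $\hQ$. In the
standard complex computing $\Ext^1(X,X')$, we separate the arrows coming from
$R$ from the other arrows. This gives an exact sequence
\begin{multline} \label{e:ext}
\Hom_B(N,N')\oplus\Hom_B(M,M')\overset{\partial}{\to}
\bigoplus_{\rho\colon j\to i}\Hom_k(N(j),M'(i)) \\
\to \Ext^1(X,X')\to \Ext^1_B(N,N')\oplus\Ext^1_B(M,M')\to 0,
\end{multline}
where $\partial(b,a)=(a\xi_\rho-\xi'_\rho b)_\rho$.

Every projective $A$-module has the form $P\otimes_BA$ for a projective
$B$-module $P$. Since $\Hom_B(P,D(Be_j))\simeq D(P(j))$, we have
\begin{equation} \label{e:hom}
\Hom_A(P\otimes_BA,P'\otimes_BA)\simeq
\Hom_B(P,P')\oplus\bigoplus_{\rho\colon j\to i}\Hom_k(P(j),P'(i)).
\end{equation}
Composition is given by $(f,\eta)(f',\eta')=(ff',f\eta'+\eta f')$.

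So a two-term complex $U$ of projective $A$-modules amounts to a complex
$\overline{U}=(f\colon P^{-1}\to P^0)$ of projective $B$-modules, together with
linear maps $\eta_\rho\colon P^{-1}(j)\to P^0(i)$. We associate to $U$ the
representation
$$X_U=(\Ker f,\Coker f,\xi),$$
where $\xi_\rho$ is the composition
$(\Ker f)(j)\to P^{-1}(j)\overset{\eta_\rho}{\to}P^0(i)\to(\Coker f)(i)$. Note
that $\Ker f$ is projective, because $B$ is hereditary.

\begin{lem} \label{l:count}
Let $U$ and $U'$ be two-term complexes of projective $A$-modules, with
$X_U=(N,M,\xi)$ and $X_{U'}=(N',M',\xi')$. Then
$$\dim\Hom(U,U'[1])=\dim\Ext^1(X_U,X_{U'})+\dim\Hom_B(N,M').$$
\end{lem}

\begin{proof}
The complex $\Hom^\bullet_A(U,U')$ lies in degrees $-1,0,1$. The second summands
in \eqref{e:hom} form a subcomplex
$\bigoplus_\rho\Hom_k^\bullet(\overline{U}(j),\overline{U'}(i))$, with quotient
$\Hom_B^\bullet(\overline{U},\overline{U'})$. The first cohomology of the
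subcomplex is $\bigoplus_\rho\Hom_k(N(j),M'(i))$. Hence there is an exact
sequence
$$\Hom(\overline{U},\overline{U'})\to\bigoplus_{\rho}\Hom_k(N(j),M'(i))
\to\Hom(U,U'[1])\to\Hom(\overline{U},\overline{U'}[1])\to 0.$$
Up to sign, the first map sends a chain map $a$ to the class of
$a^0\eta-\eta'a^{-1}$, and this class is $\partial(H^{-1}(a),H^0(a))$.

As $B$ is hereditary, we have $\overline{U}\simeq M\oplus N[1]$ and
$\overline{U'}\simeq M'\oplus N'[1]$ in the derived category. So every element
of $\Hom_B(N,N')\oplus\Hom_B(M,M')$ is induced by a chain map, and the first map
has cokernel $\Coker\partial$. It also follows that
$$\Hom(\overline{U},\overline{U'}[1])\simeq\Ext^1_B(M,M')\oplus\Hom_B(N,M').$$
We now compare with \eqref{e:ext}, in which $\Ext^1_B(N,N')=0$.
\end{proof}

\begin{defin}
A representation $(N,M,\xi)$ of $\hQ$ is \emph{admissible} if $N$ is projective
and $\Hom_B(N,M)=0$.
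\end{defin}

Direct summands of admissible representations are admissible.

\begin{prop} \label{p:dictionary}
The assignment $U\mapsto X_U$ gives a bijection between the isomorphism classes
of presilting complexes over $A$ and those of admissible rigid representations
of $\hQ$. It preserves direct sums and indecomposability.
\end{prop}

\begin{proof}
By Lemma~\ref{l:count}, $U$ is presilting if and only if $X_U$ is rigid and
admissible. If $U\simeq U'$ in $K^b(\proj A)$ then $\overline{U}$ and
$\overline{U'}$ have isomorphic cohomology. So $X_U$ and $X_{U'}$ have the same
dimension vector, and they are isomorphic if they are rigid. Thus the map is
well defined, and it clearly preserves direct sums.

Let $X=(N,M,\xi)$ be admissible and rigid. Let $\overline{U}$ be the direct sum
of $N[1]$ and a projective resolution of $M$ of length one, and lift each
$\xi_\rho$ to a linear map $\eta_\rho$. This gives $U$ with $X_U\simeq X$, so the
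map is surjective. Under the identifications
$K_0(\proj A)=K_0(\proj B)=K_0(\operatorname{mod}B)$, the class of $U$ is
$[M]-[N]$. Hence $X_U$ determines the presilting complex $U$, and the map is
injective. Finally, both classes of objects are closed under direct summands, so
a bijection preserving direct sums preserves indecomposability.
\end{proof}

From now on we regard the vertices of $\Delta(A)$ as admissible exceptional
representations. A set of them is a simplex if and only if its direct sum is
rigid and admissible.

\begin{lem} \label{l:admissible}
A rigid representation $X$ of $\hQ$ is admissible if and only if $\dv X\in C$.
In this case the dimension vectors of all its direct summands lie in one cone
$C_{I,J}$.
\end{lem}

\begin{proof}
Let $X=(N,M,\xi)$ be admissible. Let $I$ be the support of $M$, and let $J$ be the
set of those $j$ for which $P_j$ is a summand of $N$. Since
$\Hom_B(P_j,M)\simeq M(j)$, the sets $I$ and $J$ are disjoint. Every direct
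summand of $X$ has its dimension vector in $C_{I,J}$.

Conversely, let $\dv X\in C_{I,J}$. By \eqref{e:ext} the module $N$ is rigid. It
has the same dimension vector as a direct sum of modules $P_j$ with $j\in J$, so
it is isomorphic to this direct sum. As $M(j)=0$ for $j\in J$, we get
$\Hom_B(N,M)=0$.
\end{proof}

\section{The imaginary cone} \label{s:cone}

In this section we relate the exceptional representations of $\hQ$ to the
complement of $Z$.

Let $\langle\ ,\ \rangle$ be the Euler form on $V$, and put
$(d,e)=\langle d,e\rangle+\langle e,d\rangle$. Inside these forms we write $X$ in
place of $\dv X$, so that
$$\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y).$$
Recall that $\Ext^1(X,Y)\simeq D\Hom(Y,\tau X)$, where $\tau$ is the
Auslander--Reiten translate.

We use the following results of Kac, see \cite{kac1,kac2} and
\cite[Chapters 3 and 5]{kacbook}.
\begin{itemize}
\item[(K1)] The dimension vector $x$ of an indecomposable representation is a
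positive root. It is real if $\langle x,x\rangle=1$, and otherwise it is
imaginary and $\langle x,x\rangle\leq 0$. For a real root $x$, the reflection
$d\mapsto d-(d,x)x$ belongs to $W$.
\item[(K2)] The set of positive imaginary roots is invariant under $W$. Each
$w\in W$ sends only finitely many positive roots to negative roots.
\item[(K3)] A general representation of any given dimension vector is a direct sum
$Y_1\oplus\cdots\oplus Y_s$ with $\End(Y_a)\simeq k$ and $\Ext^1(Y_a,Y_b)=0$ for
$a\neq b$.
\end{itemize}
By its definition, $Z$ is a closed convex cone which is invariant under $W$. By
(K1) and (K2) it contains the positive imaginary roots, and it contains no real
root.

For an exceptional representation $X$, let $\NN_X$ be the set of those $d\in V$
such that
\begin{align*}
\langle d,L\rangle&>0 \quad\text{for every non-zero quotient $L$ of $X$, and}\\
\langle d,L\rangle&<0 \quad\text{for every non-zero subrepresentation $L$ of $\tau X$.}
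\end{align*}
This is the neighbourhood of \cite[\S 4]{asai1}, written in terms of dimension
vectors. Let $\bN_X$ be the set defined by the corresponding weak inequalities.
Only finitely many dimension vectors of such $L$ occur, so $\NN_X$ is open and
convex. We have $\NN_X+\bN_X\subseteq\NN_X$. The properties in the next lemma are
standard, and we include the short proofs.

\begin{lem} \label{l:nbhd}
Let $X$ be exceptional, with dimension vector $x$.
\begin{itemize}
\item[(a)] We have $x\in\NN_X$.
\item[(b)] If $\Ext^1(X,Y)=0=\Ext^1(Y,X)$, then $\dv Y\in\bN_X$.
\item[(c)] If $Y$ is exceptional and $\NN_X\cap\NN_Y\neq\emptyset$, then
$X\oplus Y$ is rigid.
\item[(d)] If $d\in\bN_X$ and $d\geq 0$, then $(d,x)\geq 0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be as in (b). For a quotient $L$ of $X$ we have $\Ext^1(Y,L)=0$, and so
$\langle Y,L\rangle=\dim\Hom(Y,L)$. For $L\subseteq\tau X$ we have
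$\Hom(Y,L)\subseteq\Hom(Y,\tau X)=0$, and so
$\langle Y,L\rangle=-\dim\Hom(L,\tau Y)$. This proves (b), and for $Y=X$ it
proves (a).

If $d\in\NN_X\cap\NN_Y$, then the image $L$ of a non-zero map $X\to\tau Y$ would
satisfy both $\langle d,L\rangle>0$ and $\langle d,L\rangle<0$. Hence
$\Ext^1(Y,X)=0$, and (c) follows by symmetry.

In (d) we have $\langle d,x\rangle\geq 0$. If $X$ is not projective, then
$\langle x,d\rangle=-\langle d,\tau X\rangle\geq 0$. If $X$ is projective, then
$\langle x,d\rangle$ is a coordinate of $d$, and again it is non-negative.
\end{proof}

The next lemma is the key to the proof. It shows that one cannot enter $Z$ by
moving towards a compatible rigid representation.

\begin{lem} \label{l:flow}
Let $X_1,\ldots,X_r$ be exceptional representations whose direct sum is rigid,
and put $x_a=\dv X_a$. Let $t_1,\ldots,t_r\geq 0$.
\begin{itemize}
\item[(a)] If $d\geq 0$ lies in $\bN_{X_a}$ for all $a$, and $d\notin Z$, then
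$d+\sum_a t_ax_a\notin Z$.
\item[(b)] If some $t_a$ is positive, then $\sum_a t_ax_a\notin Z$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $d+t_1x_1\in Z$. Applying the reflection in $x_1$, and using
$(x_1,x_1)=2$, we find that
$$d-\big((d,x_1)+t_1\big)x_1\in Z.$$
Since $(d,x_1)\geq 0$ by Lemma~\ref{l:nbhd}(d), the vector $d$ lies on the
segment joining these two points of $Z$. So $d\in Z$, a contradiction. By
Lemma~\ref{l:nbhd}(b), the vector $d+t_1x_1$ again lies in all the $\bN_{X_a}$.
The claim now follows by induction on $r$.

(b) Suppose that $t_1>0$. Then $t_1x_1\notin Z$, as $x_1$ is a real root. We apply
(a) with $d=t_1x_1$.
\end{proof}

\begin{lem} \label{l:cover}
If $d\geq 0$ and $d\notin Z$, then $d\in\NN_X$ for some exceptional
representation $X$.
\end{lem}

\begin{proof}
Choose dimension vectors $d_m$ such that $d_m/m$ converges to $d$, and let $Y_m$
be a representation of dimension vector $d_m$ which decomposes as in (K3). By
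(K1), each indecomposable summand of $Y_m$ is either exceptional or has an
imaginary root as its dimension vector. The exceptional summands form a rigid
representation. So we can write
$$d_m=z_m+\sum_{a=1}^{r}c_{m,a}\dv X_{m,a},$$
where $z_m\in Z$, the $X_{m,a}$ are the distinct exceptional summands of $Y_m$,
the $c_{m,a}$ are their multiplicities, and $r\leq 2n$.

All the terms are non-negative. After passing to a subsequence we may therefore
assume that $r$ is constant, that $z_m/m$ converges to some $z\in Z$, and that
$c_{m,a}\dv X_{m,a}/m$ converges to some $y_a$ for each $a$. We may also assume
that, for each $a$, either $X_{m,a}$ is independent of $m$ or its dimension tends
to infinity. In the second case $y_a\in Z$. Indeed, for any $w\in W$ we have
$w(\dv X_{m,a})\geq 0$ for all large $m$, by (K2).

Since $d=z+\sum_ay_a$ is not in $Z$, there is an index $a$ such that
$X=X_{m,a}$ is independent of $m$ and $y_a=c\dv X$ with $c>0$. By (K3) and
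Lemma~\ref{l:nbhd}(b), the dimension vector of every summand of $Y_m$ lies in
$\bN_X$. In the limit we get $d-y_a\in\bN_X$. As $y_a\in\NN_X$, it follows that
$d\in\NN_X$.
\end{proof}

Finally, we check that the neighbourhoods are compatible with the cones
$C_{I,J}$.

\begin{lem} \label{l:face}
Let $X$ be exceptional. If $\NN_X$ meets $C_{I,J}$, then $\dv X\in C_{I,J}$.
\end{lem}

\begin{proof}
Let $S_{j^-}$ be the simple representation of $\hQ$ at $j^-$. When a vector
$e\in V$ is written in the basis formed by the $s_i$ and the $p_j$, the
coefficient of $s_i$ is the coordinate $e(i^+)$. The coefficient of $p_j$ is
$\langle e,S_{j^-}\rangle$, since $\hQ$ has no arrows from $Q^+$ to $Q^-$.

Let $d\in\NN_X\cap C_{I,J}$. For each $j$ we have
$\langle d,S_{j^-}\rangle\geq 0$, so $S_{j^-}$ is not a subrepresentation of
$\tau X$. Hence $\Ext^1(X,S_{j^-})=0$, and
$$\langle X,S_{j^-}\rangle=\dim\Hom(X,S_{j^-})\geq 0.$$
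If $j\notin J$ then $\langle d,S_{j^-}\rangle=0$, so $S_{j^-}$ is not a quotient
of $X$, and $\langle X,S_{j^-}\rangle=0$.

It remains to see that $X(i^+)=0$ for $i\notin I$. Otherwise there is a non-zero
map from $X$ to the indecomposable injective representation $E$ at $i^+$. Let $L$
be its image. Then $E/L$ is injective, so $\langle d,E/L\rangle\geq 0$ because
$d\geq 0$. As $\langle d,E\rangle=d(i^+)=0$, we get $\langle d,L\rangle\leq 0$.
This contradicts $d\in\NN_X$.
\end{proof}

\section{The homotopy type} \label{s:homotopy}

In this section we compare both $\Delta(A)$ and $\Gamma(Q,R)$ with the space
$C\setminus Z$.

Let $\varphi\colon|\Delta(A)|\to V$ be the map which sends each vertex $X$ to
$\dv X$ and is linear on simplices. By Lemmas~\ref{l:admissible}
and~\ref{l:flow}(b), its image lies in $C\setminus Z$.

\begin{prop} \label{p:nerve}
The map $\varphi\colon|\Delta(A)|\to C\setminus Z$ is a homotopy equivalence.
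\end{prop}

\begin{proof}
For a vertex $X$ of $\Delta(A)$, let $\st(X)$ be its open star, and put
$$O_X=\NN_X\cap(C\setminus Z).$$
These sets are open in $C\setminus Z$, and they cover it. Indeed, any
$d\in C\setminus Z$ lies in some $\NN_X$ by Lemma~\ref{l:cover}, and this $X$ is
admissible by Lemmas~\ref{l:face} and~\ref{l:admissible}. By
Lemma~\ref{l:nbhd}(a) and (b) we have $\varphi(\st(X))\subseteq O_X$.

Let $\sigma=\{X_1,\ldots,X_r\}$ be a non-empty set of vertices. Put
$O_\sigma=\bigcap_aO_{X_a}$ and $x=\sum_a\dv X_a$. If $\sigma$ is a simplex, then
$O_\sigma$ contains $x/r$, the image of the barycentre of $\sigma$, and hence it
contains $x$.

Conversely, let $d\in O_\sigma$, and choose a cone $C_{I,J}$ containing $d$. By
Lemma~\ref{l:nbhd}(c) the direct sum of the $X_a$ is rigid. By
Lemma~\ref{l:face} we have $x\in C_{I,J}$, so this direct sum is admissible.
Thus $\sigma$ is a simplex. The segment from $d$ to $x$ lies in $C_{I,J}$ and in
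each $\NN_{X_a}$, by convexity. It avoids $Z$ by Lemma~\ref{l:flow}, since $Z$ is
a cone. Therefore $O_\sigma$ is star-shaped with respect to $x$.

We have shown that $O_\sigma$ is contractible if $\sigma$ is a simplex, and empty
otherwise. The same is true of $\bigcap_a\st(X_a)$. So $\varphi$ maps one open
cover into the other, and is a homotopy equivalence on all corresponding finite
intersections. Both spaces are paracompact, and hence $\varphi$ is a homotopy
equivalence by \cite[Propositions 4G.1 and 4G.2]{hatcher}.
\end{proof}

The second comparison is elementary.

\begin{lem} \label{l:retract}
Let $L$ be a finite simplicial complex, and let $Y\subseteq|L|$ be a closed subset
whose intersection with every closed simplex is convex. Let $L_0$ be the
subcomplex consisting of the closed simplices disjoint from $Y$. Then $|L_0|$ is
a deformation retract of $|L|\setminus Y$.
\end{lem}

\begin{proof}
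We use induction on the number of simplices of $L$. If $Y$ is empty there is
nothing to prove. Otherwise let $y\in Y$, and let $\sigma$ be the simplex
containing $y$ in its relative interior. Let $L'$ be obtained from $L$ by
removing all simplices which contain $\sigma$. Then $L_0\subseteq L'$.

In each closed simplex containing $\sigma$, we move the points other than $y$
along straight lines away from $y$, until they reach $|L'|$. This is a
deformation retraction of $|L|\setminus\{y\}$ onto $|L'|$. A point outside $Y$
stays outside $Y$, because $Y$ meets the simplex in a convex set containing $y$.
So $|L'|\setminus Y$ is a deformation retract of $|L|\setminus Y$, and we apply
the induction hypothesis to $L'$.
\end{proof}

\vskip 0.1in
\noindent {\bf Proof of Theorem~\ref{t:formula}:}
Let $L$ be the complex whose simplices are the sets
$\{s_i\mid i\in I\}\cup\{p_j\mid j\in J\}$ with $I\cap J=\emptyset$. We realize it
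inside $C$, using the convex hulls of these sets. Since $Z$ is a cone containing
$0$, radial projection is a deformation retraction of $C\setminus Z$ onto
$|L|\setminus Z$. By Lemma~\ref{l:retract}, applied to $Y=|L|\cap Z$, we conclude
that
\begin{equation} \label{e:gamma}
|\Gamma(Q,R)|\subseteq C\setminus Z \quad\text{is a deformation retract.}
\end{equation}
Together with Proposition~\ref{p:nerve}, this proves the theorem.~$\Box$

\section{The case of multiple arrows} \label{s:multiple}

In this section we make $\Gamma(Q,R)$ explicit when there are no single arrows,
and then prove the remaining results of Section~\ref{s:main}.

Let $G$ be the graph with vertices $s_1,\ldots,s_n,p_1,\ldots,p_n$ and the
following edges:
\begin{itemize}
\item[(i)] $s_i$ and $s_{i'}$, for $i\neq i'$, are joined if $Q$ has no arrow
between $i$ and $i'$;
\item[(ii)] $p_j$ and $p_{j'}$ are joined for all $j\neq j'$;
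\item[(iii)] $s_i$ and $p_j$ are joined if $i\neq j$ and $R$ has no arrow
$j'\to i$ with $P_j(j')\neq 0$.
\end{itemize}

\begin{prop} \label{p:multiple}
Suppose that, in each of $Q$ and $R$, the number of arrows from one vertex to
another (or to itself) is never equal to one. Then $\Gamma(Q,R)$ is the flag
complex with graph $G$. Moreover, it is a full subcomplex and a deformation
retract of $\Delta(A(Q,R))$.
\end{prop}

\begin{proof}
Put $E_i=(0,S_i,0)$ and $F_j=(P_j,0,0)$. These are admissible exceptional
representations with endomorphism ring $k$ and with dimension vectors $s_i$ and
$p_j$. By \eqref{e:ext} we have $\Ext^1(E_i,F_j)=0$ and $\Ext^1(F_j,F_{j'})=0$,
while
$$\dim\Ext^1(F_j,E_i)=\sum_{(j'\to i)\in R}\dim P_j(j'),$$
and $\dim\Ext^1(E_i,E_{i'})$ is the number of arrows $i\to i'$ in $Q$. By our
hypothesis, none of these numbers is equal to one. A direct sum of
representations $E_i$ for $i\in I$ and $F_j$ for $j\in J$ is admissible if and
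only if $I\cap J=\emptyset$. So the full subcomplex of $\Delta(A(Q,R))$ on the
$E_i$ and the $F_j$ is the flag complex with graph $G$.

Let $I$ and $J$ be disjoint. If the corresponding vertices are pairwise joined in
$G$, then $C_{I,J}\cap Z=\{0\}$ by Lemma~\ref{l:flow}(b). Otherwise there are two
of the corresponding representations, say $X$ and $Y$, with
$\dim\Ext^1(X,Y)\geq 2$. They have disjoint supports, and both have endomorphism
ring $k$. Hence a non-split extension of $X$ by $Y$ is indecomposable. Its
dimension vector $e=\dv X+\dv Y$ lies in $C_{I,J}$, and
$$\langle e,e\rangle=2-\dim\Ext^1(X,Y)-\dim\Ext^1(Y,X)\leq 0.$$
By (K1), $e$ is an imaginary root, so $e\in Z$. This proves that $\Gamma(Q,R)$ is
the flag complex with graph $G$.

The restriction of $\varphi$ to this subcomplex is the inclusion in
\eqref{e:gamma}. By Proposition~\ref{p:nerve}, the inclusion of $|\Gamma(Q,R)|$
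in $|\Delta(A(Q,R))|$ is therefore a homotopy equivalence. A subcomplex with this
property is a deformation retract, see \cite[Corollary 0.20]{hatcher}.
\end{proof}

\vskip 0.1in
\noindent {\bf Proof of Theorem~\ref{t:main}:}
Barycentric subdivisions are flag, and a point can be replaced by an edge. So it
is enough to prove (b).

Let $K$ be flag, with vertices $1,\ldots,n$ where $n\geq 2$. Let $Q$ have two
arrows $i\to i'$ whenever $i<i'$ and $i,i'$ are not adjacent in $K$, and no other
arrows. Let $R$ have two arrows $j\to i$ for every pair $(j,i)\neq(n,1)$, and no
arrow $n\to 1$. Then Proposition~\ref{p:multiple} applies.

By (i), the full subcomplex of $\Gamma(Q,R)$ on $s_1,\ldots,s_n$ is $K$. By (ii),
the vertices $p_1,\ldots,p_n$ span a simplex. If $(j,i)\neq(n,1)$, then $s_i$ and
$p_j$ are not joined, because $P_j(j)\neq 0$. The vertex $n$ is a sink of $Q$, so
$P_n$ is supported at $n$, and thus $s_1$ and $p_n$ are joined.

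Hence $\Gamma(Q,R)$ consists of $K$, a simplex disjoint from $K$, and a single
edge connecting the two. It has $K$ as a deformation retract, and so does
$\Delta(A(Q,R))$.~$\Box$

\vskip 0.1in
\noindent {\bf Proof of Corollary~\ref{c:main}:}
Every finitely presented group is the fundamental group of a finite connected
simplicial complex, which gives (a).

The algebra $A(Q,R)$ in the above proof has a basis consisting of the paths in
$Q$ and of tensor products of a path with a dual path. Its structure constants in
this basis are $0$ or $1$, and they can be computed from $K$. An algorithm as in
(b) would therefore decide whether a finite simplicial complex is simply
connected, or whether it is contractible. The first problem is undecidable by the
Adian--Rabin theorem \cite{rabin}. The second is undecidable by a theorem of
Novikov, see \cite{vkf} and \cite[Appendix A]{tancer}.~$\Box$

\begin{rem}
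Let $A=A(Q,R)$ be as in the proof of Theorem~\ref{t:main}. The simplex of
$\Delta(A)$ given by $A$ contains $s_n$, since $P_n=S_n$. The simplex given by
$A[1]$ is spanned by the $p_j$, and is attached to $s_1$. By choosing the
numbering of the vertices, we can thus place $A$ and $A[1]$ in the components of
any two distinct vertices of $K$.
\end{rem}

\section{Examples}

We end with three examples. The first illustrates the two steps of the
construction, and the last shows that spheres do not suffice even for tame
algebras.

\begin{example}
Let $K$ consist of two points, so that $Q$ is the Kronecker quiver
$1\rightrightarrows 2$. If $R$ has no arrows, then $A(Q,R)=kQ$, and $\Gamma(Q,R)$
is the path with consecutive vertices $s_1,p_2,p_1,s_2$. The two points of $K$
have been connected through the shifted projectives. The quiver $R$ in the proof
of Theorem~\ref{t:main} removes the edge between $p_1$ and $s_2$, and leaves two
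contractible components.

In the same way, if $K$ consists of $n\geq 2$ points, we obtain a connected
algebra with $n$ simple modules whose $\tau$-tilting complex has exactly $n$
components, each of them contractible. For a connected special biserial algebra,
even the mutation graph has at most two components, by
\cite[Corollary 6.6]{asai2}.
\end{example}

\begin{example}
The real projective plane has a triangulation with $6$ vertices, $15$ edges and
$10$ triangles. Its barycentric subdivision is a flag complex with $31$ vertices.
So there is an algebra $A$ with $31$ simple modules such that $|\Delta(A)|$ is
homotopy equivalent to the projective plane. Its fundamental group has order two,
so $|\Delta(A)|$ is not homotopy equivalent to any suspension.
\end{example}

\begin{example}
If $Q$ has no arrows, then $A(Q,R)$ is the algebra with radical square zero whose
quiver is the opposite of $R$. The cones $C_{I,J}$ then correspond to the single
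subquivers of the separated quiver, which were used by Adachi \cite{adachi} and
Aoki \cite{aoki} to study $\tau$-tilting modules over these algebras.

Let $R$ have vertex set $\mathbb{Z}/3$, with two arrows $i+1\to i$ for each $i$.
Then $A=A(Q,R)$ is a string algebra, and hence tame. In the graph $G$, the vertex
$s_i$ is joined to $p_j$ only for $j=i-1$. So $\Gamma(Q,R)$ consists of two
disjoint triangles connected by three edges, and $|\Delta(A)|$ is homotopy
equivalent to $S^1\vee S^1$.
\end{example}

\end{document}
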